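\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[a4paper,textwidth=390pt,textheight=640pt,centering]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\lN}{\mathsf{N}}
\newcommand{\lE}{\mathsf{E}}
\newcommand{\lS}{\mathsf{S}}
\newcommand{\lW}{\mathsf{W}}
\newcommand{\cb}{\mathsf{b}}
\newcommand{\cre}{\mathsf{r}}
\newcommand{\csi}{\mathsf{s}}
\newcommand{\ct}{\mathsf{t}}
\newcommand{\pX}{\mathsf{X}}
\newcommand{\pZ}{\mathsf{Z}}
\newcommand{\slow}{\underline{s}}
\newcommand{\supr}{\overline{s}}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}[section]
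\newtheorem{lemma}[theorem]{Lemma}

\title{\bfseries Nonexistence and Optimal Bounds for the Relative Entropy Density of KMS States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the relative entropy density with respect to a KMS state need not exist. This happens in every dimension $d\geq2$ for a translation-invariant nearest-neighbor interaction whose KMS state is unique at all temperatures. We also determine how much of the regularity conjecture is true. For every interaction with finite exponential norm $\norm{\Phi}_r$, the relative entropy per site is asymptotically at least the fraction $\min\{1,r/(\beta\norm{\Phi}_r)\}$ of the free energy excess. In particular, it vanishes only at equilibrium. The fraction is optimal, and no subexponential norm suffices.
\end{abstract}

\section{Introduction}

Let $\gamma_\Lambda=\e^{-\beta H_\Lambda}/\mZ_\Lambda$ be the local Gibbs states of a translation-invariant quantum spin system, and let $\Lambda_L=\{-L,\dots,L\}^d$. For a translation-invariant state $\nu$, the relative entropy per site with respect to these states converges to the free energy excess,
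\[
  f(\nu):=\lim_{L\to\infty}\frac{D(\nu_{\Lambda_L}\Vert\gamma_{\Lambda_L})}{|\Lambda_L|}
  =-s(\nu)+\beta e_H(\nu)+p_H(\beta).
\]
Here $s$ and $e_H$ are the entropy and energy per site, and $p_H(\beta)=\lim_L|\Lambda_L|^{-1}\log\mZ_{\Lambda_L}$. We study what happens when $\gamma_{\Lambda_L}$ is replaced by the restriction of a translation-invariant KMS state $\omega$. Put
\[
  \slow(\nu\Vert\omega)=\liminf_{L\to\infty}\frac{D(\nu_{\Lambda_L}\Vert\omega_{\Lambda_L})}{|\Lambda_L|},
  \qquad
  \supr(\nu\Vert\omega)=\limsup_{L\to\infty}\frac{D(\nu_{\Lambda_L}\Vert\omega_{\Lambda_L})}{|\Lambda_L|}.
\]
If these agree, their value is the relative entropy density $s(\nu\Vert\omega)$. The state $\omega$ is regular \cite[Definition~2.15]{JPT24} if
\begin{equation}\label{eq:regular}
  \slow(\nu\Vert\omega)=\supr(\nu\Vert\omega)=f(\nu)
\end{equation}
for all translation-invariant $\nu$. The regularity conjecture \cite[Section~2.2.6]{JPS26} asserted this for every translation-invariant KMS state.

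For interactions with finite norm
\[
  \norm{\Phi}_r=\sum_{X\ni0}\e^{r(|X|-1)}\norm{\Phi(X)},\qquad r>0,
\]
the inequality $\supr\leq f$ always holds \cite{HP93}, \cite[Proposition~2.13]{JPT24}. If $\beta\norm{\Phi}_r<r$, or if $d=1$ and the range is finite, KMS states have the stronger weak Gibbs property and are therefore regular \cite[Theorem~2.11]{JPT24}. Pettinari \cite{Pet26} showed that the weak Gibbs property can fail for nearest-neighbor qubits on $\Z^2$. Wesle \cite{Wes26} disproved the regularity conjecture. His nearest-neighbor spin-one model has, for small $\beta$ and large field, a unique KMS state with $\slow(\nu\Vert\omega)<f(\nu)$ for some $\nu$.

Wesle's theorem leaves two questions open. Does the density always exist, so that only its value in \eqref{eq:regular} has to be corrected? And how small can $\slow$ be compared with $f$? The second question includes the characterization of equilibrium states by $s(\nu\Vert\omega)=0$, which is obtained from \eqref{eq:regular} in \cite{Mor20} and \cite[Proposition~2.14]{JPT24}.

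We answer both. Theorem~\ref{thm:nonexistence} gives a nearest-neighbor model with a unique KMS state at every temperature in which, as $\beta\to\infty$,
\[
  \slow(\nu\Vert\omega)=O(1),\qquad \supr(\nu\Vert\omega)=f(\nu)\geq4\beta .
\]
The density also fails to exist at any given temperature once an on-site field is large, which is the regime of \cite{Wes26}. In the other direction, Theorem~\ref{thm:bound} shows that at all temperatures and in all dimensions
\[
  \slow(\nu\Vert\omega)\geq\min\Bigl\{1,\frac{r}{\beta\norm{\Phi}_r}\Bigr\}\,f(\nu).
\]
By Theorem~\ref{thm:optimal}, neither the constant nor the exponential weight can be improved. A related dichotomy between exponential and subexponential tails, for a mixing property of two-body chains, was found in \cite{CAP26}. Our nearest-neighbor model has a much larger local dimension than Wesle's, and we do not decide whether regularity can fail for nearest-neighbor qubits.

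The model has three features. First, most sites are inert vacancies, which gives uniqueness. Second, every other site carries a short program that it can execute only together with its neighbors, and it lowers its energy by finishing. Third, the programs can form binary counters that let a signal pass only after a complete count. The encoding of computations in translation-invariant interactions is a familiar device; see for example \cite{GI13}.

The state $\nu$ is a hierarchical arrangement of unexecuted programs. As in \cite{Wes26}, conserved quantities reduce its relative entropy to probabilities of configurations. On one sequence of boxes, a few sources at the boundary start a cascade that finishes almost all programs at bounded cost per site. This uses the multiscale branching of Bouch \cite{Bou15}, on which \cite{Pet26,Wes26} also rely. On a second sequence, the box contains only short pieces of much longer counters. A cascade then requires the exterior to complete a counter, which is superexponentially unlikely in the volume of the box. For the general lower bound, we note that the high-temperature comparison of \cite{LRB05,JPT24} remains available for a fraction of the imaginary time $\beta/2$, and we interpolate with the three-lines theorem.

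Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:main} derives Theorem~\ref{thm:nonexistence} from four lemmas, which are proved in Sections~\ref{sec:unique}--\ref{sec:locked}. Sections~\ref{sec:bound} and~\ref{sec:optimal} prove the other two theorems and do not use the model.

\section{Model and main results}\label{sec:model}

We write $\mA_X$ for the algebra of a finite set $X\subset\Z^d$, $\mA$ for the quasi-local algebra, and $\rho_X$ for the density matrix of a state $\rho$ on $\mA_X$. The relative entropy is $D(\rho_X\Vert\sigma_X)=\tr\,\rho_X(\log\rho_X-\log\sigma_X)$, and $S$ is the von Neumann entropy.

Let $d\geq2$. A \emph{letter} is one of the directions $\lE,\lN,\lW,\lS$, standing for $e_1,e_2,-e_1,-e_2$, with a subscript called its \emph{color}. The colors are $0$, $1$, $\cb$ (base), $\cre$ (return), $\csi$ (signal), and $\ct$ (terminal). A \emph{word} is one of the following strings, where each letter in brackets may be present or absent:
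\[
\begin{array}{lll}
  \text{wire:}&\lS_\csi\,[\lE_z]\,[\lN_\csi],&z\in\{0,\cb\},\\[2pt]
  \text{base:}&\lW_\cb\,\lE_\cb\,\lE_\cre\,\lN_c\,[\lW_\cre],&\\[2pt]
  \text{adder:}&\lW_p\,\lE_{p'}\,\lE_\cre\,\lS_c\,[\lN_z]\,[\lW_\cre],&p+c=p'+2c',\quad z\in\{c',\csi\},\\[2pt]
  \text{terminal:}&\lW_\cb\,\lN_\ct\,\lW_\cre\quad\text{and}\quad\lW_1\,\lS_\ct\,[\lN_z]\,\lW_\cre,&z\in\{\ct,\csi\}.
\end{array}
\]
Here $p,p',c,c'\in\{0,1\}$. The \emph{program} of a word $\pi$ of length $m$ is the string of length $2m$ consisting of $\pi$ followed by $\pi$ in reverse order. An \emph{active state} is a pair $(\pi,i)$ with a \emph{clock} $i\in\{0,\dots,2m\}$. It is \emph{blank} if $i=0$ and \emph{finished} if $i=2m$. There are $q=376$ active states. These and $7q$ further states, the \emph{vacancies}, form an orthonormal basis of the local Hilbert space. A \emph{configuration} is a product of basis states. Let $O_x$ project onto the active states at $x$, and $U_x$ onto the unfinished active states.

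Write $x\to y$ if $y-x\in\{e_1,e_2\}$, and call such pairs bonds. The partial isometry $T_{xy}$ acts by
\[
  |\pi,i-1\rangle_x\,|\pi',i'-1\rangle_y\longmapsto|\pi,i\rangle_x\,|\pi',i'\rangle_y
\]
if the $i$th letter of the program at $x$ points to $y$, the $i'$th letter of the program at $y$ points to $x$, and their colors agree. It annihilates all other basis vectors. Such a transition or its inverse is a \emph{move}, and we say that it \emph{uses} these two letters. For $h\geq0$, define
\begin{equation}\label{eq:H}
  H_\Lambda=h\sum_{x\in\Lambda}U_x+\sum_{\substack{x\to y\\x,y\in\Lambda}}\bigl(2U_xO_y-F_{xy}\bigr),
  \qquad F_{xy}=T_{xy}+T_{xy}^*.
\end{equation}
Every program begins and ends with a letter $\lS$ or $\lW$. In a move on $x\to y$, the site $x$ uses a letter $\lE$ or $\lN$, so it is neither blank nor finished, before or after the move. Hence $F_{xy}$ is supported in the range of $U_xO_y$. Since $\norm{F_{xy}}\leq2$,
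\begin{equation}\label{eq:positive}
  0\leq2U_xO_y-F_{xy}\leq4 .
\end{equation}

\begin{theorem}\label{thm:nonexistence}
Let $d\geq2$. There are a translation-invariant state $\nu$ and a constant $C$ with the following property. For all $\beta>0$ and $h\geq0$, the nearest-neighbor Hamiltonian \eqref{eq:H} has a unique $\beta$-KMS state $\omega$, and
\[
  \slow(\nu\Vert\omega)\leq C\log(2+h+\beta^{-1}),
  \qquad
  \supr(\nu\Vert\omega)=f(\nu)\geq\beta(h+4).
\]
Thus $s(\nu\Vert\omega)$ does not exist if $\beta$ is fixed and $h$ is large, or if $h$ is fixed and $\beta$ is large.
\end{theorem}

The next two theorems concern general translation-invariant interactions $\Phi$, with $H_\Lambda=\sum_{X\subset\Lambda}\Phi(X)$.

\begin{theorem}\label{thm:bound}
Let $d\geq1$, $r>0$, $0<\norm{\Phi}_r<\infty$, and $\beta>0$. Let $\omega$ be any translation-invariant $\beta$-KMS state of $\Phi$. Then every translation-invariant state $\nu$ satisfies
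\[
  \theta f(\nu)\leq\slow(\nu\Vert\omega)\leq\supr(\nu\Vert\omega)\leq f(\nu),
  \qquad\theta=\min\Bigl\{1,\frac{r}{\beta\norm{\Phi}_r}\Bigr\}.
\]
In particular, $\slow(\nu\Vert\omega)=0$ if and only if $\nu$ is a $\beta$-KMS state.
\end{theorem}

Only the first inequality is new. Together with Theorem~\ref{thm:nonexistence}, it shows that $\slow/f$ is exactly of order $1/\beta$ as $\beta\to\infty$ for the model \eqref{eq:H} with fixed $h$.

\begin{theorem}\label{thm:optimal}
In each of the following cases there is a translation-invariant interaction $\Phi$ on the qubit chain, supported on intervals, which has a unique $\beta$-KMS state $\omega$ for every $\beta>0$ and has the stated properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $r>0$ and $0<\delta\leq1$. Then $1\leq\norm{\Phi}_r\leq1+\delta$, and for every $\beta>0$ some translation-invariant $\nu$ satisfies
\[
  \slow(\nu\Vert\omega)\leq2r,\qquad\supr(\nu\Vert\omega)=f(\nu)=2\beta\tanh\beta .
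\]
\item Let $0\leq g(n)=o(n)$. Then $\sum_{X\ni0}\e^{g(|X|)}\norm{\Phi(X)}<\infty$, and for every $\beta>0$ some translation-invariant $\nu\neq\omega$ satisfies $s(\nu\Vert\omega)=0$.
\end{enumerate}
\end{theorem}

Given $\theta\in(0,1]$, take $\beta=r/(\theta\norm{\Phi}_r)$ in (a). Then $\slow/f\leq\theta(1+\delta)/\tanh\beta$, and this tends to $\theta$ as $r\to\infty$ and $\delta\to0$. So the constant in Theorem~\ref{thm:bound} cannot be replaced by any larger function of $r/(\beta\norm{\Phi}_r)$. In particular, the condition $\beta\norm{\Phi}_r<r$ of \cite{JPT24} cannot be relaxed to $\beta\norm{\Phi}_r<\kappa r$ for any $\kappa>1$.

\section{Proof of Theorem~\ref*{thm:nonexistence}}\label{sec:main}

Fix $\beta>0$ and $h\geq0$. We start with the KMS state.

\begin{lemma}\label{lem:unique}
The Hamiltonian \eqref{eq:H} has a unique $\beta$-KMS state $\omega$. It is translation invariant, it is the local limit of $\gamma_{\Lambda_K}$ as $K\to\infty$, and for every finite $X$,
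\begin{equation}\label{eq:sparse}
  \omega\Bigl(\prod_{x\in X}O_x\Bigr)\leq8^{-|X|}.
\end{equation}
\end{lemma}

For $d>2$, the states $\gamma_{\Lambda_K}$, and hence $\omega$, are products over the planes parallel to $e_1,e_2$. If we take $\nu$ to be such a product too, all quantities per site equal their values for $d=2$. From now until the end of Section~\ref{sec:locked} we therefore assume $d=2$, except in the proof of Lemma~\ref{lem:unique}.

For a configuration $\eta$ on $\Lambda_L$, write $\omega(\eta)=\langle\eta|\omega_{\Lambda_L}|\eta\rangle$. Call $\eta$ blank if all its sites are active and blank.

\begin{lemma}\label{lem:classical}
Every blank configuration on $\Lambda_L$ is an eigenvector of $\omega_{\Lambda_L}$. Every configuration $u$ on $\Lambda_L$ satisfies
\begin{equation}\label{eq:return}
  \omega(u)\geq\e^{-8\beta(2L+1)}(8q)^{-|\Lambda_L|}\langle u|\e^{-\beta H_{\Lambda_L}}|u\rangle .
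\end{equation}
\end{lemma}

We now construct $\nu$. Let $a_0=b_0=1$, and for $k\geq1$ let
\[
  w_k=a_{k-1}+b_{k-1},\qquad a_k=1+4^{w_k}a_{k-1},\qquad b_k=w_k+w_k^3\,b_{k-1}.
\]
From $1\leq a_{k-1},b_{k-1}\leq w_k-1$ and $w^4\leq2\cdot4^w$ we get, for $k\geq1$,
\begin{equation}\label{eq:scales}
  4^{w_k}\leq a_k\leq8^{w_k},\qquad w_k^3\leq b_k\leq w_k^4,\qquad 2^k\leq w_k\leq3a_{k-1}.
\end{equation}
A \emph{$k$-cell} is a rectangle of width $a_k$ and height $b_k$ filled with words. A $0$-cell is a single site with the word $\lS_\csi\lN_\csi$. For $k\geq1$, number the rows and columns from $0$, starting at the lower left. The cell has three parts; see Figure~\ref{fig:cell}.
\begin{enumerate}[label=(\roman*)]
\item Column $0$ carries $\lS_\csi\lE_\cb\lN_\csi$ in row $0$, the word $\lS_\csi\lE_0\lN_\csi$ in rows $1,\dots,w_k-1$, and $\lS_\csi\lN_\csi$ in the other rows.
\item The \emph{array} consists of the sites with column index at least $1$ and row index at least $w_k$. It is tiled by $(k-1)$-cells, arranged in $4^{w_k}$ vertical stacks of $w_k^3$ cells. These stacks are the \emph{towers} of the $k$-cell. The left column of a tower is a \emph{$k$-wire}. We delete the letter $\lN_\csi$ at the top site of each $k$-wire, and still call the affected rectangle a $(k-1)$-cell.
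\item The remaining sites form the \emph{$k$-gate}. Its last column carries terminal words. Its other columns carry a base word in row $0$ and adders in rows $1,\dots,w_k-1$. The base word has $c=1$ in the $2^{w_k-1}-1$ columns preceding the last one, and $c=0$ elsewhere. The letter $\lW_\cre$ is absent exactly in column $1$. In the top row of the gate, the letter $\lN$ is $\lN_\csi$ below each $k$-wire and is absent otherwise. In the other rows it is present. All remaining colors are fixed by requiring that facing letters agree.
\end{enumerate}
The last requirement can be met. Indeed, each column of adders reads a binary number from the west, with the least significant bit in row $1$, adds the bit $c$ of the base word, and passes the result east. The number starts at $0$, so all its $w_k-1$ bits equal $1$ when it reaches the terminal column.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=0.5cm,y=0.5cm]
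  \filldraw[fill=black!25] (0,0) rectangle (0.4,5.5);
  \filldraw[fill=orange!25] (0.4,0) rectangle (16.4,1);
  \fill[blue!12] (6.4,1) rectangle (8.4,5.5);
  \foreach \a in {0,...,7}{
    \foreach \b in {0,1,2}{\draw[black!50] (0.4+2*\a,1+1.5*\b) rectangle (2.4+2*\a,2.5+1.5*\b);}
    \draw[very thick,->] (0.6+2*\a,1) -- (0.6+2*\a,5.4);}
  \node at (8.4,0.45) {\small $k$-gate};
  \node at (7.4,6) {\small tower};
  \node[anchor=east] at (0,2.75) {\small column $0$};
  \node[anchor=west] at (16.4,3.25) {\small array};
\end{tikzpicture}
\caption{A $k$-cell, not to scale. The small rectangles are $(k-1)$-cells and the arrows are $k$-wires.}
\label{fig:cell}
\end{figure}

Tile $\Z^2$ periodically by $n$-cells, set all clocks to zero, and average over translations. Let $\nu$ be a weak$^*$ limit point of these states as $n\to\infty$. It is translation invariant, and $\nu_{\Lambda_L}$ is a mixture of blank configurations $\eta$ with weights $\nu(\eta)$. Hence $e_H(\nu)=h+4$ and $s(\nu)\leq\log q$. The vacant configurations give $p_H(\beta)\geq\log7q$, so $f(\nu)\geq\beta(h+4)$. By Lemma~\ref{lem:classical},
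\begin{equation}\label{eq:classical}
  D(\nu_{\Lambda_L}\Vert\omega_{\Lambda_L})=-S(\nu_{\Lambda_L})-\sum_\eta\nu(\eta)\log\omega(\eta).
\end{equation}

We use the two scales $L_k=w_k^2$ and $L_k'=w_k^5$. A blank configuration on $\Lambda_{L_k}$ is \emph{open} if it occurs in the array of a $k$-cell. A blank configuration on $\Lambda_{L_k'}$ is \emph{locked} if it occurs in a tower of a $(k+1)$-cell, at a position that avoids the first column and the last $2^{w_k}$ columns of that tower.

Both kinds have $\nu$-probability $1-o(1)$ as $k\to\infty$. To see this, note that $k$-cells cover the fraction
\[
  \prod_{j=k+1}^n\Bigl(1-\frac1{a_j}\Bigr)\Bigl(1-\frac{w_j}{b_j}\Bigr)\geq1-\sum_{j>k}\bigl(4^{-w_j}+w_j^{-2}\bigr)
\]
of an $n$-cell, which tends to one uniformly in $n$. The array fills the fraction $1-o(1)$ of a $k$-cell, and its sides are at least $4^{w_k}$ and $w_k^3$, both much larger than $L_k$. Likewise, the sides of a tower of a $(k+1)$-cell are at least $4^{w_k}$, which is much larger than $L_k'+2^{w_k}$.

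In the next two lemmas, $o(1)$ refers to $k\to\infty$ at fixed $\beta$ and $h$, uniformly in $\eta$.

\begin{lemma}\label{lem:open}
There is an absolute constant $C$ such that every open $\eta$ on $\Lambda_{L_k}$ satisfies
\[
  -\log\omega(\eta)\leq\bigl(C\log(2+h+\beta^{-1})+o(1)\bigr)|\Lambda_{L_k}|.
\]
\end{lemma}

\begin{lemma}\label{lem:locked}
Every locked $\eta$ on $\Lambda_{L_k'}$ satisfies
\[
  -\log\omega(\eta)\geq\bigl(\beta(h+4)+p_H(\beta)-o(1)\bigr)|\Lambda_{L_k'}|.
\]
\end{lemma}

By \eqref{eq:return} and Jensen's inequality, $0\leq-\log\omega(\eta)\leq O(|\Lambda_L|)$ uniformly over all $\eta$. Configurations of total $\nu$-probability $o(1)$ thus contribute $o(|\Lambda_L|)$ to the sum in \eqref{eq:classical}. Taking $L=L_k$ and using $S\geq0$ and Lemma~\ref{lem:open}, we obtain the bound on $\slow$. Taking $L=L_k'$ and using Lemma~\ref{lem:locked}, we obtain
\[
  \supr(\nu\Vert\omega)\geq-s(\nu)+\beta(h+4)+p_H(\beta)=f(\nu).
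\]
The general inequality $\supr\leq f$ completes the proof. \qed

\section{Proof of Lemma~\ref*{lem:unique}}\label{sec:unique}

Here $d\geq2$ is arbitrary. Paths and boundaries refer to the bonds $x\to y$, so each site has four neighbors. Let $\tau$ be the dynamics and $\varphi$ any $\beta$-KMS state. Each $O_x$ commutes with every term of \eqref{eq:H}.

\paragraph*{1. Active sites are rare.}
We use the energy--entropy balance inequality \cite[Theorem~5.3.15]{BR97}: for local $V$ and large $\Lambda$,
\[
  \beta\varphi(V^*[H_\Lambda,V])\geq\varphi(V^*V)\log\frac{\varphi(V^*V)}{\varphi(VV^*)}.
\]
Fix $x\in X$ and put $Q=\prod_{y\in X\setminus\{x\}}O_y$. Let $H^x$ be the sum of the terms of \eqref{eq:H} that involve $x$. It is positive by \eqref{eq:positive} and annihilates the vacancies at $x$. For a vacancy $j$ and an active state $a$, take $V=|j\rangle\langle a|_x\,Q$. Then $V^*[H_\Lambda,V]=-|a\rangle\langle a|_x\,QH^x$. The sum of these operators over $a$ is $-O_xQH^x\leq0$. The log-sum inequality now gives
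\[
  0\geq\varphi(O_xQ)\log\frac{\varphi(O_xQ)}{q\,\varphi(|j\rangle\langle j|_x\,Q)},
\]
so $\varphi(O_xQ)\leq q\,\varphi(|j\rangle\langle j|_x\,Q)$. Summing over the $7q$ vacancies yields $\varphi(O_xQ)\leq\varphi(Q)/8$. By induction, $\varphi$ satisfies \eqref{eq:sparse}.

\paragraph*{2. Vacancies decouple.}
Let $X$ be finite, and let $P_X$ project onto the event that the outer boundary of $X$ is vacant. For $A\in\mA_X$ we have $\tau_t(AP_X)=\e^{\ii tH_X}A\e^{-\ii tH_X}P_X$. The functional $A\mapsto\varphi(AP_X)$ on the matrix algebra $\mA_X$ therefore satisfies the KMS condition for $H_X$. Hence
\begin{equation}\label{eq:markov}
  \varphi(AP_X)=\varphi(P_X)\,\tr(\gamma_XA),\qquad A\in\mA_X .
\end{equation}

\paragraph*{3. Conclusion.}
We follow the disagreement argument of van den Berg \cite{vdB93}. Let $\varphi'$ be another $\beta$-KMS state and $A\in\mA_Y$. In the product state $\varphi\otimes\varphi'$, call a site marked if it is active in at least one copy. By Part~1, any $n$ given sites are all marked with probability at most $2^n8^{-n}$.

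Let $\mathcal X$ consist of $Y$ and all sites joined to $Y$ by a path whose sites outside $Y$ are marked. For finite $X\supset Y$, the projection onto $\{\mathcal X=X\}$ has the form $R_X(P_X\otimes P_X)$. Here $R_X$ depends only on the marks in $X\setminus Y$, so it is symmetric in the two copies. By \eqref{eq:markov} and this symmetry,
\[
  (\varphi\otimes\varphi')\bigl((A\otimes1-1\otimes A)R_X(P_X\otimes P_X)\bigr)=0 .
\]
Sum over all $X$ whose sites are at distance less than $n$ from $Y$. On the remaining event there is a self-avoiding path of $n$ marked sites starting next to $Y$. Thus
\[
  |\varphi(A)-\varphi'(A)|\leq2\norm A\cdot4|Y|\,3^{n-1}4^{-n}\longrightarrow0 .
\]
This proves uniqueness, and hence translation invariance. All limit points of $\gamma_{\Lambda_K}$ are KMS states \cite[Proposition~6.2.15]{BR97}, which gives existence and convergence. \qed

\section{Proof of Lemma~\ref*{lem:classical}}

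Let $\Lambda=\Lambda_L$ and $K>L$.

\paragraph*{1. Blank configurations are eigenvectors.}
For neighbors $x,y$ and an active state $(\pi,i)$ at $x$, let $n_{xy}$ count the letters pointing to $y$ among the first $i$ letters of the program. For a vacancy put $n_{xy}=0$. Moves preserve all words, all vacancies, and all differences $n_{xy}-n_{yx}$.

Let $\eta$ be blank, and let $\zeta$ be a configuration on $\Lambda_K\setminus\Lambda$. Suppose that moves connect $(\eta,\zeta)$ to $(\eta',\zeta)$ with $\eta'\neq\eta$. Among the sites that are not blank in $\eta'$, choose $y$ with minimal $y_1+y_2$. Its first letter points to a western or southern neighbor $x$, so $n_{yx}$ has increased. But $x$ is either outside $\Lambda$ or blank in $\eta'$, so $n_{xy}$ is unchanged. This is a contradiction. Hence $\langle\eta',\zeta|\gamma_{\Lambda_K}|\eta,\zeta\rangle=0$ for all $\eta'\neq\eta$. Sum over $\zeta$ and let $K\to\infty$.

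\paragraph*{2. Comparison with the return amplitude.}
This step follows \cite{Pet26,Wes26}. For real matrices,
\begin{equation}\label{eq:entrywise}
  A\leq B\ \text{entrywise}\quad\Longrightarrow\quad0\leq\e^A\leq\e^B\ \text{entrywise},
\end{equation}
provided that the off-diagonal entries of $A$ are nonnegative. To see this, add a multiple of the identity and compare power series. There are $4(2L+1)$ bonds leaving $\Lambda$, so entrywise
\[
  -H_{\Lambda_K}\geq-H_\Lambda-H_{\Lambda_K\setminus\Lambda}-8(2L+1).
\]
Therefore
\[
  \sum_\zeta\langle u,\zeta|\e^{-\beta H_{\Lambda_K}}|u,\zeta\rangle
  \geq\e^{-8\beta(2L+1)}\langle u|\e^{-\beta H_\Lambda}|u\rangle\,\mZ_{\Lambda_K\setminus\Lambda}.
\]
By \eqref{eq:positive}, $\mZ_{\Lambda_K}\leq(8q)^{|\Lambda|}\mZ_{\Lambda_K\setminus\Lambda}$. Dividing and letting $K\to\infty$ proves \eqref{eq:return}. \qed

\section{Proof of Lemma~\ref*{lem:open}}

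Let $k\geq2$, $L=L_k$, $\Lambda=\Lambda_L$, and $\Lambda^+=\Lambda_{L+1}$. Regard $\Lambda$ as a part of the array of a $k$-cell in which $\eta$ occurs. Call a $(k-1)$-cell \emph{complete} if it lies in $\Lambda$. Let $X$ be the union of the complete cells, each without its left column. These cells have sides at most $w_k=o(L)$, and $a_{k-1}\to\infty$. Hence $|\Lambda^+\setminus X|=o(|\Lambda|)$. The set $X$ is the disjoint union of the $j$-gates and $j$-wires that it contains, $1\leq j\leq k-1$.

The intersection of $\Lambda$ with a $k$-wire that passes through a complete cell is called a \emph{main wire}. Extend $\eta$ to a configuration $u$ on $\Lambda^+$ by placing the state $(\lS_\csi\lN_\csi,1)$ directly below each main wire and vacancies at the other new sites.

\paragraph*{1. The cascade.}
We define sequences of moves, called \emph{threads}. All their moves advance the clocks.

The thread of a wire can run once the lowest site has used $\lS_\csi$. From bottom to top, each site uses its letter $\lE$ and then its letter $\lN$, whenever these are present. Afterwards, the first column of each gate attached on the right has used its first letter. For a main wire, we begin with the move between its lowest site and the source below it, and we omit the letter $\lN$ in the top row of $\Lambda$.

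The thread of a gate can run once its first column has used its first letter. It begins with the horizontal moves of colors $0,1,\cb$, from left to right in each row. It then visits the columns from right to left. In each column it performs the vertical moves from bottom to top, including $\lN_\csi$ in the top row if present, and then the moves that use the letters $\lW_\cre$ of that column. Afterwards every site of the gate has used its whole word, and the lowest site of each wire above it has used $\lS_\csi$.

We group the threads into \emph{stages}, in the order
\[
  \text{main wires},\quad(k-1)\text{-gates},\quad(k-1)\text{-wires},\quad\dots,\quad1\text{-gates},\quad1\text{-wires}.
\]
Apart from the main wires, only gates and wires in $X$ are included. Each stage prepares the next, and different threads of one stage involve disjoint sets of sites. After the last stage, every clock in $X$ is at the middle of its program.

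All stages but the first involve only sites of $X$. We now run through their moves again in the opposite order, still advancing the clocks. This is possible because the second half of each program is the reverse of the first. In the resulting configuration $v$, all sites of $X$ are finished, except those in the first columns of the $(k-1)$-gates. Consequently
\begin{equation}\label{eq:v}
  \langle v|H_{\Lambda^+}|v\rangle=o(|\Lambda|).
\end{equation}

\paragraph*{2. The amplitude of the cascade.}
Let $F$ be the sum of $F_{xy}$ over the bonds in $\Lambda^+$. Consider a stage with $m$ moves, whose threads have lengths $\ell_i\leq\ell$. The threads can be interleaved in $m!/\prod_i\ell_i!$ ways. For $t'>0$, the entry of $\e^{t'F}$ between the initial and final configurations of the stage is thus at least $(t')^m/\prod_i\ell_i!\geq(t'/\ell)^m$.

Words have at most six letters, and a wire thread has at most two moves per wire site. By \eqref{eq:scales}, we have
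\[
\begin{array}{lll}
  j\text{-gates:}&m\leq6w_j|\Lambda|/b_j\leq6|\Lambda|/w_j^2,&\ell=6w_j8^{w_j},\\[3pt]
  j\text{-wires:}&m\leq2|\Lambda|/a_{j-1}\leq6|\Lambda|/w_j,&\ell=2w_j^4 .
\end{array}
\]
The second line with $j=k$ also holds for the main wires. Let $0<t\leq1$. There are at most four stages with index $j$, and we give each the time $t'=2^{-j}t/4$. The total time is at most $t$, and the entries of $\e^{tF}$ are nonnegative and increasing in $t$. Multiplying over the stages and using $w_j\geq2^j$, we find absolute constants $C_1,C_2$ such that
\begin{equation}\label{eq:cascade}
  -\log\langle v|\e^{tF}|u\rangle
  \leq C_1|\Lambda|\sum_{j\geq1}\frac{\log w_j+j+\log(1/t)}{w_j}
  \leq C_2\bigl(1+\log(1/t)\bigr)|\Lambda| .
\end{equation}

\paragraph*{3. Conclusion.}
Choose $t=\min\{\beta/2,1/(h+4)\}$ and abbreviate $H=H_{\Lambda^+}$. Entrywise, $-tH\geq tF-|\Lambda^+|$. By \eqref{eq:entrywise} and Jensen's inequality,
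\[
  \langle u|\e^{-\beta H}|u\rangle
  \geq\langle v|\e^{-tH}|u\rangle^2\,\langle v|\e^{-(\beta-2t)H}|v\rangle
  \geq\e^{-2|\Lambda^+|}\langle v|\e^{tF}|u\rangle^2\,\e^{-\beta\langle v|H|v\rangle}.
\]
We have $\omega(\eta)\geq\omega(u)$ and $1/t\leq2(2+h+\beta^{-1})$. The lemma follows from \eqref{eq:return} on $\Lambda^+$, \eqref{eq:v}, and \eqref{eq:cascade}. \qed

\section{Proof of Lemma~\ref*{lem:locked}}\label{sec:locked}

Let $L=L_k'$, $\Lambda=\Lambda_L$, $w=w_k$, and $n=2^{w-1}$. Regard $\Lambda$ as a part of a stack of $k$-cells, as in the definition of a locked configuration. In the parts of the $k$-gates inside $\Lambda$, there are no terminal words and all bits are zero.

Let $X$ be the union of those towers of these $k$-cells that lie in $\Lambda$ together with the gate column below their $k$-wire. A site of $\Lambda\setminus X$ belongs to a $k$-gate or is within distance $b_k\leq w^4$ of the boundary of $\Lambda$. Hence $|\Lambda\setminus X|=o(|\Lambda|)$.

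Let $\mathcal E$ be the event that $x+e_1,\dots,x+ne_1$ are all active for some $x\in\Lambda$. By \eqref{eq:sparse},
\begin{equation}\label{eq:long}
  \omega(\mathcal E)\leq|\Lambda|\,8^{-n},\qquad\text{where }n/|\Lambda|\to\infty .
\end{equation}
Take $K>L+n$, and let $\xi\notin\mathcal E$ be a configuration on $\Lambda_K$ that extends $\eta$. We claim that no sequence of moves starting at $\xi$ involves a site of $X$. In Parts~1 and~2, suppose that some sequence does.

\paragraph*{1. A gate column has been used.}
Consider the first move that involves a site $y\in X$. This site is blank, so it uses its first letter. Its partner $x$ uses a letter $\lE$ or $\lN$ and is therefore not blank. Thus $x\notin X$. In a tower, the first letter of every site points to a site of the same tower, except at the lower left corner. So $y$ is such a corner, and $x$ is the top site of a $k$-gate column contained in $\Lambda$.

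Consider columns of $w$ sites in the rows of this gate, numbered $0,\dots,w-1$. Say that a column \emph{emits} the number $V=\sum_{j=1}^{w-1}2^{j-1}p_j$, with $p_j\in\{0,1\}$, if the following letters are used at some time in the sequence: $\lE_\cre$ at each of its sites, $\lE_\cb$ in row $0$, and $\lE_{p_j}$ in row $j\geq1$.

The column of $x$ is initially blank, and clocks change in steps of one. If one of its sites uses its letter $\lN$, it has therefore used all earlier letters of its word. These include both letters $\lE$ and, except in row $0$, the letter $\lS$. In the latter case the site below has used its letter $\lN$ as well. Descending from $x$, we see that this column emits $0$.

\paragraph*{2. The counter must be completed.}
Suppose that a column emits $V$, and consider the next column to the east. We assume nothing about its initial state. Each of its sites uses $\lW_\cre$ and a letter $\lW$ of another color. In particular it is active. If its word has length $m$, then $\lW_\cre$ occurs only at positions $m$ and $m+1$ of the program, and the other letter only at positions $1$ and $2m$. So the clock crosses an entire half of the program, and the site uses every letter of its word.

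The word in row $0$ begins with $\lW_\cb$, so it is a base or terminal word. The word in row $j\geq1$ begins with $\lW_{p_j}$, so it is an adder or a terminal word, and it contains a letter $\lS$. Since this letter is used, its color is that of the only letter $\lN$ in the word below. Among vertical letters, the color $\ct$ occurs only in terminal words, and the colors $0,1$ only in base words and adders. Hence either all words in the column are terminal or none is.

In the first case, all $p_j$ equal $1$, so $V=n-1$. In the second case, the adders satisfy $p_j+c_j=p_j'+2c_j'$, with $c_j'=c_{j+1}$ for $j<w-1$. The column then emits
\[
  V'=V+c_1-2^{w-1}c_{w-1}'\leq V+1 .
\]
Starting from $V=0$, we conclude that the $n$ columns east of $x$ are active. Thus $\xi\in\mathcal E$, a contradiction. The claim is proved.

\paragraph*{3. The cost of a frozen region.}
By the claim, all sites of $X$ are blank in every configuration reachable from $\xi$, and no move involves them. On the span of these configurations, the terms of \eqref{eq:H} that meet $X$ are diagonal. Their sum is at least $E_X=(h+4)|X|-4(2L+1)$. With $\xi'$ the restriction of $\xi$ to $\Lambda_K\setminus X$, \eqref{eq:entrywise} gives
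\[
  \langle\xi|\e^{-\beta H_{\Lambda_K}}|\xi\rangle\leq\e^{-\beta E_X}\langle\xi'|\e^{-\beta H_{\Lambda_K\setminus X}}|\xi'\rangle .
\]
The sum over all extensions $\xi\notin\mathcal E$ of $\eta$ is therefore at most $\e^{-\beta E_X}\mZ_{\Lambda_K\setminus X}$.

The number $N$ of bonds leaving $X$ is at most $4|\Lambda\setminus X|+4(2L+1)=o(|\Lambda|)$. By \eqref{eq:positive},
\[
  \mZ_{\Lambda_K}\geq\e^{-4\beta N}\mZ_X\,\mZ_{\Lambda_K\setminus X},
  \qquad \mZ_X\geq(8q)^{-|\Lambda\setminus X|}\mZ_\Lambda .
\]
Dividing and letting $K\to\infty$, we obtain
\[
  \omega(\eta)\leq\omega(\mathcal E)+\e^{-\beta(h+4)|\Lambda|+o(|\Lambda|)}\mZ_\Lambda^{-1}.
\]
The first term is negligible by \eqref{eq:long}, and $|\Lambda|^{-1}\log\mZ_\Lambda\to p_H(\beta)$. \qed

\section{Proof of Theorem~\ref*{thm:bound}}\label{sec:bound}

The bound $\supr\leq f$ follows from \cite[Proposition~2.13]{JPT24}, and $f(\nu)=0$ holds exactly for the translation-invariant KMS states \cite[Theorem~2.2]{JPT24}. It remains to prove $\slow\geq\vartheta f$ for each $0<\vartheta<\theta$. Let $\Lambda=\Lambda_L$. The main step is the inequality
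\begin{equation}\label{eq:holder}
  \omega(A^\vartheta)\leq\e^{c_L}\bigl(\tr\,\gamma_\Lambda A\bigr)^\vartheta
\end{equation}
for all positive invertible $A\in\mA_\Lambda$, where $c_L=o(|\Lambda|)$ does not depend on $A$. With $\vartheta=1$, this would be the upper weak Gibbs bound.

\paragraph*{1. Removing the surface energy.}
Let $W$ be the sum of $\Phi(X)$ over the sets $X$ that meet both $\Lambda$ and its complement. We work in the GNS representation of $\omega$, with cyclic vector $\Omega$, modular conjugation $J$, and Liouvillean $\mathcal L$, so that $\e^{\ii t\mathcal L}B\Omega=\tau_t(B)\Omega$. Put $\mathcal K=\mathcal L-W$.

We use the following facts from Araki's perturbation theory; see \cite[Theorem~5.1]{DJP03}. The vector $\Omega'=\e^{-\beta\mathcal K/2}\Omega$ is well defined, $J\Omega'=\Omega'$, and $\norm{\Omega'}\leq\e^{\beta\norm W/2}$. The operator $\e^{-\beta\mathcal K}$ is the relative modular operator of $\Omega'$ and $\Omega$. Thus $B\Omega$ lies in the domain of $\e^{-\beta\mathcal K/2}$ for every $B\in\mA$, and
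\begin{equation}\label{eq:modular}
  \e^{-\beta\mathcal K/2}B\Omega=JB^*J\,\Omega' ,
\end{equation}
where $JB^*J$ commutes with $\mA$. The Gibbs condition \cite[Theorem~2.5]{JPT24} states that
\begin{equation}\label{eq:gibbs}
  \langle\Omega',A\Omega'\rangle=\norm{\Omega'}^2\,\tr\,\gamma_\Lambda A,\qquad A\in\mA_\Lambda .
\end{equation}

\paragraph*{2. Short imaginary times.}
For $B\in\mA_X$, the function $\tau_z(B)$ is analytic in the strip $|\operatorname{Im}z|<r/(2\norm\Phi_r)$, and
\[
  \norm{\tau_z(B)}\leq\frac{r\,\e^{r|X|}\norm B}{r-2\norm\Phi_r|\operatorname{Im}z|};
\]
see \cite[Theorem~2.3]{JPT24}. We apply this to each term of $W$. Since $\vartheta\beta\norm\Phi_r<r$,
\[
  M_L:=\sup_{|\operatorname{Im}z|\leq\vartheta\beta/2}\norm{\tau_z(W)}
  \leq\frac{r}{r-\vartheta\beta\norm\Phi_r}\sum_{x\in\Lambda}\ \sum_{X\ni x,\,X\not\subset\Lambda}\e^{r|X|}\norm{\Phi(X)}.
\]
Translation invariance and dominated convergence give $M_L=o(|\Lambda|)$. The unitaries $\Gamma_t=\e^{\ii t\mathcal K}\e^{-\ii t\mathcal L}$ belong to $\mA$, and the Dyson series
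\[
  \Gamma_z=\sum_{m\geq0}(-\ii z)^m\int_{0\leq s_1\leq\dots\leq s_m\leq1}\tau_{s_1z}(W)\cdots\tau_{s_mz}(W)\,\mathrm ds
\]
extends them analytically to the same strip. Put $E=\Gamma_{-\ii\vartheta\beta/2}$, so that $\norm E\leq\e^{\beta M_L/2}$. Pair the identity $\e^{\ii t\mathcal K}\Omega=\Gamma_t\Omega$ with vectors of bounded spectral support for $\mathcal K$, and continue analytically. This shows that $\e^{\vartheta\beta\mathcal K/2}\Omega=E\Omega$, or equivalently
\begin{equation}\label{eq:E}
  \Omega=\e^{-\vartheta\beta\mathcal K/2}E\Omega .
\end{equation}

\paragraph*{3. Interpolation.}
Since $E\Omega$ is in the domain of $\e^{-\beta\mathcal K/2}$, the function
\[
  \psi(z)=A^{z/2}\e^{-z\beta\mathcal K/2}E\Omega
\]
is bounded and continuous for $0\leq\operatorname{Re}z\leq1$ and analytic in the interior. For $\operatorname{Re}z=0$ we have $\norm{\psi(z)}\leq\norm E$. For $z=1-2\ii t/\beta$ with real $t$, write $\e^{\ii t\mathcal K}E\Omega=B\Omega$, where $B=\Gamma_t\tau_t(E)$ has norm $\norm E$. By \eqref{eq:modular} and \eqref{eq:gibbs},
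\[
  \norm{\psi(z)}=\norm{JB^*J\,A^{z/2}\Omega'}\leq\norm E\,\norm{\Omega'}\,(\tr\,\gamma_\Lambda A)^{1/2}.
\]
By \eqref{eq:E}, $\psi(\vartheta)=A^{\vartheta/2}\Omega$. The three-lines theorem gives
\[
  \omega(A^\vartheta)=\norm{\psi(\vartheta)}^2\leq\norm E^2\norm{\Omega'}^{2\vartheta}(\tr\,\gamma_\Lambda A)^\vartheta .
\]
This proves \eqref{eq:holder} with $c_L=2\beta M_L$.

\paragraph*{4. Relative entropy.}
For self-adjoint $B\in\mA_\Lambda$, we have $D(\nu_\Lambda\Vert\omega_\Lambda)\geq\nu(B)-\log\omega(\e^B)$. This follows from monotonicity under a measurement of $B$ and the classical variational formula. With $B=\vartheta\log A$, \eqref{eq:holder} yields
\begin{equation}\label{eq:variational}
  D(\nu_\Lambda\Vert\omega_\Lambda)\geq\vartheta\bigl(\nu(\log A)-\log\tr\,\gamma_\Lambda A\bigr)-c_L .
\end{equation}
We choose $A$ by the pinching method of \cite{HP91}. The operator $\widetilde H=\lfloor\beta H_\Lambda\rfloor$ has $m=O(|\Lambda|)$ distinct eigenvalues, with spectral projections $P_i$. Let $\sigma=\sum_iP_i\nu_\Lambda P_i$. Then $\nu_\Lambda\leq m\sigma$, so $S(\sigma)-S(\nu_\Lambda)=D(\nu_\Lambda\Vert\sigma)\leq\log m$. Take $A=(\sigma+\varepsilon)\e^{\widetilde H}$ with $\varepsilon>0$. The two factors commute, and therefore
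\begin{align*}
  \nu(\log A)&=\tr\,\sigma\log(\sigma+\varepsilon)+\nu(\widetilde H)\geq-S(\nu_\Lambda)-\log m+\beta\nu(H_\Lambda)-1,\\
  \tr\,\gamma_\Lambda A&=\mZ_\Lambda^{-1}\tr\bigl(\e^{\widetilde H-\beta H_\Lambda}(\sigma+\varepsilon)\bigr)\leq\mZ_\Lambda^{-1}\tr(\sigma+\varepsilon).
\end{align*}
Inserting this into \eqref{eq:variational} and letting $\varepsilon\to0$ gives
\[
  D(\nu_\Lambda\Vert\omega_\Lambda)\geq\vartheta D(\nu_\Lambda\Vert\gamma_\Lambda)-c_L-\log m-1 .
\]
Divide by $|\Lambda|$ and let $L\to\infty$. \qed

\section{Proof of Theorem~\ref*{thm:optimal}}\label{sec:optimal}

We conjugate independent spins by a commuting dynamics of the type studied by Radin \cite{Rad70}. Interactions obtained by conjugation are investigated in general in \cite{Szc26}. Let $\pX_x,\pZ_x$ be the first and third Pauli matrices at $x\in\Z$, and put $\pX_I=\prod_{x\in I}\pX_x$.

\paragraph*{1. The interaction.}
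In case (a), put $G(n)=rn$ and $n_k=2^{k^2}$. In case (b), put $\delta=1$ and $n_k=2^k$, and choose a concave nondecreasing function $G(n)=o(n)$ with $G(0)=0$ and $G(n)\geq g(n+1)+\log(n+1)$ for $n\geq1$. In both cases $G$ is subadditive. For $k\geq1$, let
\[
  \varepsilon_k=\delta\,4^{-k}n_k^{-2}\e^{-G(n_k)},
\]
so that $\varepsilon_k\leq1/16$ and $\sum_{i>k}\varepsilon_i\leq\varepsilon_k/2$. Below, $I$ runs over the intervals of lengths $n_1,n_2,\dots$, and $\varepsilon_I=\varepsilon_k$ if $|I|=n_k$. Since the $\pX_I$ commute, the formula
\[
  \alpha(A)=\e^{\ii Q_\Lambda}A\e^{-\ii Q_\Lambda},\qquad Q_\Lambda=\sum_{I\cap\Lambda\neq\emptyset}\varepsilon_I\pX_I,\qquad A\in\mA_\Lambda,
\]
defines an automorphism that commutes with translations. We have
\[
  \alpha^{-1}(\pZ_x)=\pZ_x\e^{2\ii Q_{\{x\}}}
  =\sum_{m\geq0}\ \sum_{I_1,\dots,I_m\ni x}\frac{(2\ii)^m}{m!}\,\pZ_x\prod_{j=1}^m\varepsilon_{I_j}\pX_{I_j}.
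\]
Each summand is self-adjoint. Assign it to the interval $Y=\{x\}\cup I_1\cup\dots\cup I_m$, and let $\Phi(Y)$ be the sum of the terms assigned to $Y$, over all $x$. Then $\Phi(\{x\})=\pZ_x$. Since $|Y|-1\leq\sum_j|I_j|$ and $|Y|\leq\prod_j|I_j|$,
\[
  \sum_{Y\ni0}\e^{G(|Y|-1)}\norm{\Phi(Y)}
  \leq\exp\Bigl(2\sum_{k\geq1}n_k^2\,\e^{G(n_k)}\varepsilon_k\Bigr)=\e^{2\delta/3}\leq1+\delta .
\]
This proves the norm bounds in (a) and (b).

In particular, the surface energies of intervals are uniformly bounded. The closure of the derivation $A\mapsto\ii\sum_Y[\Phi(Y),A]$ on local observables therefore generates the dynamics $\tau$ \cite[Theorem~6.2.6]{BR97}. Let $\tau^0$ be the dynamics of the on-site interaction $\pZ_x$. The group $\alpha^{-1}\tau^0_t\alpha$ is the strong limit of the groups generated by $\sum_{|x|\leq L}\alpha^{-1}(\pZ_x)$, so its generator extends this derivation. Hence $\tau_t=\alpha^{-1}\tau_t^0\alpha$.

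Let $\rho_\beta$ be the product state with one-site density matrix $\e^{-\beta\pZ}/(2\cosh\beta)$. It is the only $\beta$-KMS state of $\tau^0$, so $\omega=\rho_\beta\circ\alpha$ is the only one of $\tau$. We take $\nu=\rho_{-\beta}\circ\alpha\neq\omega$. The global spin flip commutes with $\alpha$, which gives $\nu_\Lambda=\pX_\Lambda\omega_\Lambda\pX_\Lambda$.

\paragraph*{2. The exterior flips an entire interval.}
Let $\Lambda=\{1,\dots,n_k-n_{k-1}\}$. In the state $\rho_\beta$, the observables $\pX_y$ with $y\notin\Lambda$ are independent uniform signs $\chi_y$, independent of $\mA_\Lambda$. Let $Q(\chi)\in\mA_\Lambda$ be obtained by substituting these signs in $Q_\Lambda$. Then
\[
  \omega_\Lambda=\mathbb E\bigl[\e^{-\ii Q(\chi)}(\rho_\beta)_\Lambda\,\e^{\ii Q(\chi)}\bigr].
\]
Reverse the two signs at $n_k$ and $n_k+1$. Among the intervals meeting $\Lambda$, this affects exactly those with right endpoint $n_k$. There is one of each length $n_i$ with $i\geq k$, and all of them contain $\Lambda$. Thus $Q(\chi)=Q_0(\chi)+\phi(\chi)\pX_\Lambda$, where $Q_0$ is even under the reversal, the scalar $\phi$ is odd, and $\varepsilon_k/2\leq|\phi|\leq3\varepsilon_k/2<\pi/4$. Put $\sigma=\e^{-\ii Q_0}(\rho_\beta)_\Lambda\e^{\ii Q_0}$. Averaging over the reversal gives
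\[
  \omega_\Lambda=\mathbb E\bigl[\cos^2\!\phi\;\sigma+\sin^2\!\phi\;\pX_\Lambda\sigma\pX_\Lambda\bigr],
  \qquad
  \nu_\Lambda=\mathbb E\bigl[\sin^2\!\phi\;\sigma+\cos^2\!\phi\;\pX_\Lambda\sigma\pX_\Lambda\bigr].
\]
All coefficients lie between $(\varepsilon_k/4)^2$ and $1$, so $\omega_\Lambda\geq(\varepsilon_k/4)^2\nu_\Lambda$. This inequality passes to subintervals and their translates. By operator monotonicity of the logarithm, whenever $|\Lambda_L|\leq n_k-n_{k-1}$,
\begin{equation}\label{eq:flip}
  D(\nu_{\Lambda_L}\Vert\omega_{\Lambda_L})\leq2\log(4/\varepsilon_k)=2G(n_k)+o(n_k).
\end{equation}
In case (b), every $L$ admits such a $k$ with $n_k\leq4|\Lambda_L|$. Hence $s(\nu\Vert\omega)=0$, and (b) is proved. In case (a), take the largest admissible $L$ for each $k$. Then $|\Lambda_L|/n_k\to1$, and \eqref{eq:flip} gives $\slow(\nu\Vert\omega)\leq2r$.

\paragraph*{3. The upper limit in case (a).}
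We have $s(\nu)=s(\omega)$ and $f(\omega)=0$. Moreover, $e_H(\nu)=\nu(\alpha^{-1}(\pZ_0))=\tanh\beta$, and likewise $e_H(\omega)=-\tanh\beta$. Hence $f(\nu)=2\beta\tanh\beta$.

Take $L=2^{-k}n_k$, so that $n_{k-1}=o(L)$ and $L=o(n_k)$, and put $\Lambda'=\Lambda_{L-n_{k-1}}$. Factor $\alpha=\alpha_>\alpha_<$, where $\alpha_<$ is built from the intervals shorter than $n_k$ and $\alpha_>$ from the others. The map $\alpha_<^{-1}$ embeds $\mA_{\Lambda'}$ in $\mA_{\Lambda_L}$. Monotonicity of relative entropy gives
\[
  D(\nu_{\Lambda_L}\Vert\omega_{\Lambda_L})\geq D\bigl((\rho_{-\beta}\circ\alpha_>)_{\Lambda'}\big\Vert(\rho_\beta\circ\alpha_>)_{\Lambda'}\bigr).
\]
The two density matrices on the right differ in trace norm from $(\rho_{\mp\beta})_{\Lambda'}$ by at most $2|\Lambda'|\sum_{i\geq k}n_i\varepsilon_i\leq2|\Lambda'|\e^{-rn_k}$. This is superexponentially small in $L$, whereas the eigenvalues of $(\rho_{\mp\beta})_{\Lambda'}$ are at least $(1+\e^{2\beta})^{-|\Lambda'|}$. By operator monotonicity, the corresponding logarithms differ by $o(1)$ in norm, and they have norm $O(L)$. The right-hand side therefore equals
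\[
  D\bigl((\rho_{-\beta})_{\Lambda'}\Vert(\rho_\beta)_{\Lambda'}\bigr)+o(1)=2\beta\tanh\beta\,|\Lambda'|+o(1).
\]
Since $|\Lambda'|/|\Lambda_L|\to1$ and $\supr\leq f$, we conclude that $\supr(\nu\Vert\omega)=f(\nu)$. \qed

\paragraph*{AI declaration}
The results and the text of this note were produced by a large language model.

\begin{thebibliography}{99}

\bibitem{vdB93} J.~van den Berg, A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet, \emph{Commun. Math. Phys.} 152 (1993), 161--166.

\bibitem{Bou15} G.~Bouch, Complex-time singularity and locality estimates for quantum lattice systems, \emph{J. Math. Phys.} 56 (2015), 123303.

\bibitem{BR97} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem{CAP26} \'A.~Capel, \'A.~M.~Alhambra, and D.~P\'erez-Garc\'ia, The tails matter: thermal phase transitions in quantum spin chains with fast-decaying interactions, arXiv:2612.37553.

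\bibitem{DJP03} J.~Derezi\'nski, V.~Jak\v si\'c, and C.-A.~Pillet, Perturbation theory of $W^*$-dynamics, Liouvilleans and KMS-states, \emph{Rev. Math. Phys.} 15 (2003), 447--489.

\bibitem{GI13} D.~Gottesman and S.~Irani, The quantum and classical complexity of translationally invariant tiling and Hamiltonian problems, \emph{Theory Comput.} 9 (2013), 31--116.

\bibitem{HP91} F.~Hiai and D.~Petz, The proper formula for relative entropy and its asymptotics in quantum probability, \emph{Commun. Math. Phys.} 143 (1991), 99--114.

\bibitem{HP93} F.~Hiai and D.~Petz, Entropy densities for Gibbs states of quantum spin systems, \emph{Rev. Math. Phys.} 5 (1993), 693--712.

\bibitem{JPS26} V.~Jak\v si\'c, C.-A.~Pillet, and A.~Szczepanek, Approach to equilibrium in translation-invariant quantum systems: structural results II, arXiv:2610.21475.

\bibitem{JPT24} V.~Jak\v si\'c, C.-A.~Pillet, and C.~Tauber, Approach to equilibrium in translation-invariant quantum systems: some structural results, \emph{Ann. Henri Poincar\'e} 25 (2024), 715--749; arXiv:2204.00440.

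\bibitem{LRB05} M.~Lenci and L.~Rey-Bellet, Large deviations in quantum lattice systems: one-phase region, \emph{J. Stat. Phys.} 119 (2005), 715--746.

\bibitem{Mor20} H.~Moriya, Gibbs variational formula for thermal equilibrium states in terms of quantum relative entropy density, arXiv:2002.04253.

\bibitem{Pet26} L.~Pettinari, A finite-range, translation-invariant counterexample to weak Gibbsianity, arXiv:2610.41871.

\bibitem{Rad70} C.~Radin, Approach to equilibrium in a simple model, \emph{J. Math. Phys.} 11 (1970), 2945--2955.

\bibitem{Szc26} A.~Szczepanek, On the regularity of transported interactions in quantum lattice spin systems, arXiv:2612.44656.

\bibitem{Wes26} M.~Wesle, A counterexample to the weak Gibbs and regularity conjectures, arXiv:2611.06617.

\end{thebibliography}

\end{document}
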